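# HEREDITY OF EFFICIENCY FOR BANACH PARAMETERS UNDER MINIMAL CONDITIONS

Claude

*Autonomous unpublished manuscript*

Let a semiparametric model be indexed by a Euclidean parameter $\theta$ and a further parameter $G$, and let a Banach-valued function of $G$ be of interest. Suppose:

(a) The parameter $\theta$ can be estimated efficiently.

(b) For each value of $\theta$, the Banach parameter can be estimated efficiently when this value is given.

Klaassen and Putter (2005) combined two such estimators into a weakly efficient estimator for the full model, under additional conditions of local uniformity and smoothness in $\theta$. We determine what (a) and (b) yield on their own. They yield an estimator that is efficient, for every $G$, at Lebesgue almost every $\theta$. No sample splitting is involved, and efficiency in norm is inherited as well as weak efficiency. The exceptional null sets cannot be removed. We construct a smooth model with nondegenerate information in which (a) and (b) hold everywhere, although the parameter cannot be estimated at root-$n$ rate, or at any other rate prescribed in advance. Finally, given (a), a local version of (b) is shown to be necessary and sufficient for efficient estimation in norm at every point.

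**1. Introduction.** Once the Euclidean parameter of a semiparametric model has been estimated, the rest of the model usually has to be estimated too. A prediction interval in linear regression, for instance, calls for the error distribution as well as for the regression coefficients. The customary procedure has three steps:

1. Find an efficient estimator of the coefficients.
2. Find an estimator of the error distribution that would be efficient if the coefficients were given.
3. Combine the two by substitution.

We ask whether success in the first two steps is in itself enough for an efficient estimator to exist in the third.

To be specific, let $X_1,\ldots,X_n$ be i.i.d. on $(\mathcal X,\mathcal A)$, with $\mathcal A$ countably generated and with distribution in

$$\mathcal P=\{P_{\theta,G}:\theta\in\Theta,\ G\in\mathcal G\},\qquad \Theta\subset\mathbb R^k\text{ open},\tag{1.1}$$

where $\mathcal G$ is a subset of a Hilbert space. The parameter of interest is $\nu=\tilde\nu(G)$, with values in a Banach space $\mathcal B$. Let $\hat\theta_n$ be efficient for $\theta$ in $\mathcal P$. For each $\theta$, let $\hat\nu_{\theta,n}$ be efficient for $\nu$ in the submodel $\mathcal P_2(\theta)$ in which $\theta$ is known. These are assumptions (a) and (b).

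The closest earlier result is Theorem 5.1 of Klaassen and Putter (2005), henceforth KP. It states that a split-sample version of $\hat\nu_{\hat\theta_n,n}$ is weakly efficient, that is, efficient after application of linear functionals. Besides (a) and (b) it has two substantial hypotheses:

(c) The expansion of $\hat\nu_{\theta_n,n}$ in its influence function holds along all sequences $\theta_n=\theta_0+O(n^{-1/2})$ (KP, Definition 5.1).

(d) Averages of this influence function are asymptotically differentiable in $\theta$ [KP, (5.5) and (5.6)].

Their Theorem 5.2 avoids the splitting at the price of stochastic equicontinuity in $\theta$.

Our main result, Theorem 4.2, uses neither (c) nor (d). From $\hat\theta_n$ and $\hat\nu_{\theta,n}$ alone we construct an estimator that is efficient, for every $G$, at almost every $\theta$. It interpolates $\theta\mapsto\hat\nu_{\theta,n}$ between the points of a randomly shifted grid. If (b) holds in the norm of $\mathcal B$, then so does the conclusion. In that case the estimator may also be taken to be a nonrandomized substitution estimator $\hat\nu_{\tilde\theta_n,n}$, with $\tilde\theta_n$ a small perturbation of $\hat\theta_n$. For the norm statements we assume that countably many functionals determine the norm. This covers all separable spaces and the cadlag functions with the supremum norm.

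One would like to have "every $\theta$" here, but that statement is false. Theorem 5.1 provides a model that meets all hypotheses of KP's theorem except (c), and in which no estimator of $\nu$ is $\sqrt n$-consistent. It also shows that the null sets cannot be chosen independently of $G$, and that no finer Hausdorff measure can replace Lebesgue measure. The exact condition for efficiency at every point is identified in Theorems 4.1 and 4.3. It is implied by (c) and (d), so that KP's theorem is recovered without sample splitting or equicontinuity.

Substitution estimators for stochastic process models have been studied by Müller, Schick and Wefelmeyer (2001). For the Euclidean parameter, necessary and sufficient conditions for efficient estimation are due to Klaassen (1987), and Forrester, Hooper, Peng and Schick (2003) remove sample splitting in a large class of models. Grids of meshwidth $n^{-1/2}$ go back to Le Cam (1956). The principle that pointwise convergence entails some local uniformity almost everywhere is familiar from the work of Le Cam (1953) and Bahadur (1964) on superefficiency. There it serves to prove lower bounds, whereas we use it to construct estimators.

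Section 2 treats asymptotic linearity, without reference to efficiency. Section 3 fixes the notions of efficiency, and Section 4 contains the positive results. The counterexample occupies Section 5, and two further examples follow in Section 6.

**2. Asymptotic linearity of interpolated substitution estimators.** In this section $G$ is fixed and suppressed, and $\kappa:\Theta\to\mathbb R$ is differentiable. A *submodel estimator* $\hat\kappa_{\theta,n}$ is a jointly measurable function of the sample and of $\theta$. We set it equal to $0$ for $\theta\notin\Theta$. Write

$$\mathbb G_nf=n^{-1/2}\sum_{i=1}^nf(X_i),\qquad B_M=[-M,M]^k .$$

Let $U$ and $V_M$ be uniform on $[0,1)^k$ and $B_M$, respectively, and independent of the sample. Fix $\theta_0$. Probabilities refer to $P_{\theta_0}$ unless indicated otherwise. For $\psi\in L_2^0(P_{\theta_0})$, the square integrable functions with mean zero, and for a row vector $a$, put

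$$R_n(h)=\sqrt n\,\bigl(\hat\kappa_{\theta_0+h/\sqrt n,n}-\kappa(\theta_0)\bigr)-\mathbb G_n\psi-ah.\tag{2.1}$$

DEFINITION 2.1. The submodel estimator is *locally linear* at $\theta_0$, with influence function $\psi$ and slope $a$, if $R_n(h_n)=o_P(1)$ for every bounded sequence $\{h_n\}$. It is *locally linear in measure* if $R_n(V_M)=o_P(1)$ for every $M$.

The first property implies the second by dominated convergence.

Let $\Lambda(x)=\prod_{l=1}^k(1-|x_l|)^+$. For all $u,x\in\mathbb R^k$ we have

$$\sum_{z\in u+\mathbb Z^k}\Lambda(x-z)=1,\qquad\sum_{z\in u+\mathbb Z^k}\Lambda(x-z)\,z=x.\tag{2.2}$$

The *interpolated substitution estimator* with shift $u$ is

$$\hat\kappa_n(u)=\sum_{z\in u+\mathbb Z^k}\Lambda(\sqrt n\,\hat\theta_n-z)\,\hat\kappa_{z/\sqrt n,n}.\tag{2.3}$$

It is a convex combination of at most $2^k$ values of the submodel estimator, all computed from the full sample.

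THEOREM 2.1. *Let $\hat h_n=\sqrt n(\hat\theta_n-\theta_0)$ be bounded in probability. If the submodel estimator is locally linear at $\theta_0$, then*

$$\sqrt n\,(\hat\kappa_n(u)-\kappa(\theta_0))=\mathbb G_n\psi+a\hat h_n+o_P(1)\tag{2.4}$$

*holds with $u=0$. If it is locally linear in measure, then* (2.4) *holds with $u=U$.*

PROOF. Put $\Gamma_n=u+\mathbb Z^k-\sqrt n\,\theta_0$. By (2.2), the remainder in (2.4) equals $\sum_{h\in\Gamma_n}\Lambda(\hat h_n-h)R_n(h)$. On the event $\{\hat h_n\in B_{M-1}\}$, its absolute value is at most $\max_{h\in\Gamma_n\cap B_M}|R_n(h)|$.

For $u=0$ this is a maximum over a bounded number of bounded deterministic sequences, and so it is $o_P(1)$. For $u=U$, every measurable $F\ge0$ satisfies

$$E\sum_{h\in\Gamma_n\cap B_M}F(X_1,\ldots,X_n;h)=\int_{B_M}EF(X_1,\ldots,X_n;h)\,dh.\tag{2.5}$$

Hence the maximum exceeds $\varepsilon$ with probability at most $(2M)^kP(|R_n(V_M)|>\varepsilon)$, which tends to $0$. Now let $M\to\infty$. □

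REMARK 2.1. Some modification of $\hat\kappa_{\hat\theta_n,n}$ is unavoidable. If $\hat\theta_n$ has a continuous distribution, we may redefine $\hat\kappa_{\theta,n}$ at will on $\{\theta=\hat\theta_n\}$ without affecting Definition 2.1.

We now show that local linearity in measure holds automatically at almost every point. Let the $P_\theta$ have densities $s^2(\theta)$, $s(\theta)\geq0$, with respect to a $\sigma$-finite measure $\mu$. Assume Hellinger differentiability at every $\theta$, that is,

$$s(\tilde\theta)=s(\theta)+\tfrac12(\tilde\theta-\theta)^\top\dot l(\theta)s(\theta)+o(|\tilde\theta-\theta|)\quad\text{in }L_2(\mu).\tag{2.6}$$

Then $P_{\theta_0+h_n/\sqrt n}^n$ and $P_{\theta_0}^n$ are mutually contiguous for bounded $\{h_n\}$ [van der Vaart (1998), Theorem 7.2 and Example 6.5].

THEOREM 2.2. *Assume* (2.6). *Suppose that for every $\theta$ there is a $\psi_\theta\in L_2^0(P_\theta)$ with*

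$$\sqrt n\,(\hat\kappa_{\theta,n}-\kappa(\theta))-\mathbb G_n\psi_\theta\overset{P_\theta}{\to}0.\tag{2.7}$$

*Then, at Lebesgue almost every $\theta_0$, the submodel estimator is locally linear in measure, with influence function $\psi_{\theta_0}$ and slope $\kappa'(\theta_0)-E_{\theta_0}\psi_{\theta_0}\dot l^\top(\theta_0)$.*

Nothing is assumed about the dependence of $\psi_\theta$ on $\theta$. We need two lemmas. The first is essentially Theorem 2.3 of Schick (2001). We include a proof, since we need it for a single sequence.

LEMMA 2.1. *Let $\theta_n=\theta_0+h_n/\sqrt n$ with $\{h_n\}$ bounded. If $\psi_n\in L_2^0(P_{\theta_n})$ and $\psi\in L_2^0(P_{\theta_0})$ satisfy $\|\psi_ns(\theta_n)-\psi s(\theta_0)\|_\mu\to0$, then*

$$\mathbb G_n(\psi_n-\psi)+(E\psi\dot l^\top)h_n=o_P(1).\tag{2.8}$$

PROOF. Let $\phi\in L_2^0(P_{\theta_0})$ be bounded, and put $m_n=E_{\theta_n}\phi$. By (2.6), $\sqrt n\,m_n=(E\phi\dot l^\top)h_n+o(1)$. The left-hand side of (2.8) equals

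$$\mathbb G_n(\psi_n-\phi+m_n)+\mathbb G_n(\phi-\psi)+\{(E\psi\dot l^\top)h_n-\sqrt n\,m_n\}.$$

Write $\delta^2=E(\phi-\psi)^2$. Under $P_{\theta_n}$ the first term has mean zero and variance at most $\|(\psi_n-\phi)s(\theta_n)\|_\mu^2=\delta^2+o(1)$. Under $P_{\theta_0}$ the second has mean zero and variance $\delta^2$. The third is $O(\delta)+o(1)$. Let $\phi$ depend on $n$ and approach $\psi$ sufficiently slowly, and apply contiguity to the first term. □

LEMMA 2.2. *Let $f_n:\Theta\to[0,1]$ be measurable. For almost every $\theta_0$ and all $M$,*

$$\limsup_nEf_n(\theta_0+V_M/\sqrt n)\le\limsup_nf_n(\theta_0).$$

PROOF. Almost every $\theta_0$ is a Lebesgue point of all the functions $F_N=\sup_{n\ge N}f_n$. At such a point the left-hand side is at most $F_N(\theta_0)$ for every $N$. □

PROOF OF THEOREM 2.2. We first show that $\Psi(\theta)=\psi_\theta s(\theta)$ is a measurable map into the separable space $L_2(\mu)$. For $A\in\mathcal A$, the two functions

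$$\theta\mapsto E_\theta\exp\bigl\{i\sqrt n(\hat\kappa_{\theta,n}-\kappa(\theta))\pm i\,\mathbb G_n(\mathbf 1_A-P_\theta(A))\bigr\}$$

are measurable. By (2.7) their ratio converges to $\exp(-2E_\theta\psi_\theta\mathbf 1_A)$, so $E_\theta\psi_\theta\mathbf 1_A$ is measurable in $\theta$. If finite $\sigma$-fields $\mathcal A_m$ increase and generate $\mathcal A$, it follows that $\theta\mapsto E_\theta(\psi_\theta\mid\mathcal A_m)s(\theta)$ is measurable. These maps converge pointwise to $\Psi$ by the martingale convergence theorem. In particular, $\psi_\theta(x)$ has a jointly measurable version.

Let $\Delta_n(\theta)$ be the left-hand side of (2.7). Apply Lemma 2.2 to $f_n(\theta)=E_\theta(1\wedge|\Delta_n(\theta)|)$. Apply it also to the constant sequences $1\wedge\|\Psi(\theta)-g\|_\mu$, with $g$ in a countable dense subset of $L_2(\mu)$. For almost every $\theta_0$ we find that

$$e_n(h)=f_n(\theta_0+h/\sqrt n)+1\wedge\|\Psi(\theta_0+h/\sqrt n)-\Psi(\theta_0)\|_\mu$$

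tends to $0$ in $L_1(B_M)$, for all $M$.

Fix such a $\theta_0$ and an $M$. Every subsequence has a further subsequence along which $e_n(h)\to0$ for almost every $h\in B_M$. For such an $h$, put $\theta_n=\theta_0+h/\sqrt n$ and write

$$\begin{aligned}R_n(h)=\Delta_n(\theta_n)&+\{\mathbb G_n(\psi_{\theta_n}-\psi_{\theta_0})+(E\psi_{\theta_0}\dot l^\top)h\}\\&+\{\sqrt n(\kappa(\theta_n)-\kappa(\theta_0))-\kappa'(\theta_0)h\}.\end{aligned}$$

Along the subsequence the three terms are $o_P(1)$, by contiguity, by Lemma 2.1 and by differentiability of $\kappa$, respectively. Dominated convergence gives $R_n(V_M)=o_P(1)$ along this subsequence, and hence along the whole sequence. □

**3. Influence functions and notions of efficiency.** We return to (1.1) and adopt the framework of van der Vaart (1991) and of KP, Section 4. For each $G$ a collection of paths in $\mathcal G$ through $G$ is given, and their tangents have closed linear span $\dot{\mathcal G}$. The following assumptions, made at every $(\theta,G)$, give the efficient influence functions their meaning.

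(A1) The family $\{P_{\theta,G}:\theta\in\Theta\}$ satisfies (2.6), with score $\dot l_1$. The measure $\mu$ may depend on $G$.

(A2) There is a bounded linear operator $\dot l_2:\dot{\mathcal G}\to L_2^0(P_{\theta,G})$ such that, for a path $G_\eta$ with tangent $\dot G$, the path $P_{\theta+\eta\zeta,G_\eta}$ has score $\zeta^\top\dot l_1+\dot l_2\dot G$. We write $\dot{\mathcal P}_2$ for the closure of the range of $\dot l_2$, and $\dot{\mathcal P}=[\dot l_1]+\dot{\mathcal P}_2$.

(A3) The map $\tilde\nu$ has a pathwise derivative $\dot{\tilde\nu}:\dot{\mathcal G}\to\mathcal B$. Moreover, $\nu$ is pathwise differentiable in $\mathcal P_2(\theta)$, that is, $\dot{\tilde\nu}=\dot\nu_2\dot l_2$ for a bounded linear $\dot\nu_2:\dot{\mathcal P}_2\to\mathcal B$.

(A4) With $l_1^*=\dot l_1-\Pi(\dot l_1|\dot{\mathcal P}_2)$, where $\Pi$ denotes orthogonal projection, the matrix $I_*=El_1^*l_1^{*\top}$ is nonsingular.

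The efficient influence function for $\theta$ is $\tilde l_1=I_*^{-1}l_1^*$, and $\hat\theta_n$ is efficient if $\sqrt n(\hat\theta_n-\theta)=\mathbb G_n\tilde l_1+o_P(1)$. For $b^*\in\mathcal B^*$, the efficient influence function for $b^*\nu$ in $\mathcal P_2(\theta)$ is the element $\psi_{b^*}\in\dot{\mathcal P}_2$ that represents $b^*\dot\nu_2$. Define

$$c=-\dot\nu_2\,\Pi(\dot l_1^\top|\dot{\mathcal P}_2)\in\mathcal B^k,\qquad\text{so that}\qquad b^*c=-E\psi_{b^*}\dot l_1^\top.\tag{3.1}$$

We treat $c$ as a row vector. The function

$$\tilde\psi_{b^*}=\psi_{b^*}+(b^*c)\,\tilde l_1\tag{3.2}$$

belongs to $\dot{\mathcal P}$, is orthogonal to $\dot l_1$, and represents $b^*\dot\nu_2$ on $\dot{\mathcal P}_2$. It is therefore the efficient influence function for $b^*\nu$ in $\mathcal P$; cf. KP, (4.18).

Fix $\mathcal B_0^*\subset\mathcal B^*$. Measurability of a $\mathcal B$-valued map will mean measurability of its compositions with the members of $\mathcal B_0^*$. Whenever we speak of efficiency *in norm*, it is understood that

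$$\mathcal B_0^*=\{b_1^*,b_2^*,\ldots\},\qquad\|b\|=\sup_j|b_j^*b|\quad\text{for all }b\in\mathcal B.\tag{3.3}$$

We then call a sequence $Y_n$ *tight* if for every $\varepsilon>0$ there is a finite set $K\subset\mathcal B$ with $\limsup_nP(\operatorname{dist}(Y_n,K)>\varepsilon)<\varepsilon$. Sums of tight sequences are tight.

Since (3.3) embeds $\mathcal B$ in $\ell^\infty(\mathbb N)$, Theorems 1.5.4 and 1.5.6 of van der Vaart and Wellner (1996) give the following fact.

(T) A tight sequence whose coordinates $b_j^*Y_n$ converge jointly in distribution converges weakly to a tight Borel random element. In particular, if all its coordinates are $o_P(1)$, then $\|Y_n\|=o_P(1)$.

DEFINITION 3.1. An estimator $\hat\nu_n$ is *weakly efficient* at $(\theta_0,G)$ if $\sqrt n\,b^*(\hat\nu_n-\nu)=\mathbb G_n\tilde\psi_{b^*}+o_P(1)$ for all $b^*\in\mathcal B_0^*$. It is *efficient in norm* if, in addition, $\sqrt n(\hat\nu_n-\nu)$ is tight.

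For a submodel estimator put $W_n(h)=\sqrt n(\hat\nu_{\theta_0+h/\sqrt n,n}-\nu)$, and consider the relation

$$b^*W_n(h_n)=\mathbb G_n\psi_{b^*}+(b^*c)h_n+o_P(1),\qquad b^*\in\mathcal B_0^*.\tag{3.4}$$

Here $\psi_{b^*}$ and $c$ are evaluated at $(\theta_0,G)$.

DEFINITION 3.2. At $(\theta_0,G)$, the submodel estimator is called:

(i) *submodel efficient* if (3.4) holds for $h_n=0$;

(ii) *locally efficient* if (3.4) holds for all bounded sequences $\{h_n\}$;

(iii) *locally efficient in measure* if (3.4) holds for $h_n=V_M$, for all $M$.

As stated, these properties are said to hold *weakly*. They hold *in norm* if the sequences $W_n(h_n)$ concerned are also tight.

Assumption (b) is property (i) at every point. By Le Cam's third lemma, the drift in (3.4) is the one that gives $b^*W_n(h)$ the centered limit law $N(0,E\psi_{b^*}^2)$ under $P_{\theta_0+h/\sqrt n,G}$.

Because $\mathcal B$ need not be separable, we shall need to know that the limit laws for different $\theta$ live on one separable subspace. Let $\mathcal B_G$ be the closure of $\dot{\tilde\nu}(\dot{\mathcal G})$. It does not depend on $\theta$. By (A3) it equals the closure of $\dot\nu_2(\dot{\mathcal P}_2)$, and hence it is separable.

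LEMMA 3.1. *If $\hat\nu_{\theta,n}$ is submodel efficient in norm at $(\theta_0,G)$, then $W_n(0)$ converges weakly to a random element of $\mathcal B_G$.*

PROOF. By (T) there is a tight limit $Z$. Its coordinates are jointly centered normal, with the covariances of the $\psi_{b_j^*}$. By Fernique's theorem, $E\|Z\|<\infty$.

Orthonormalize the $\psi_{b_j^*}$ to obtain $e_1,e_2,\ldots\in\dot{\mathcal P}_2$, and let $\xi_1,\xi_2,\ldots$ be the corresponding linear combinations of the $b_j^*Z$. Applying each $b_j^*$ to both sides, we see that

$$E(Z\mid\xi_1,\ldots,\xi_m)=\sum_{i\le m}\xi_i\,\dot\nu_2e_i\in\mathcal B_G .$$

The $\xi_i$ determine $Z$, so this martingale converges to $Z$ in norm almost surely. □

**4. Heredity of efficiency.** Assume (A1)–(A4), and define $\hat\nu_n(u)$ by (2.3), with $\hat\nu$ in place of $\hat\kappa$.

Under (3.3) we also construct a proper substitution estimator. For $u\in[0,1)^k$, let $\tilde\theta_n(u)$ be the first of the points $t=\hat\theta_n+u/(m\sqrt n)$, $m=1,\ldots,n$, that minimizes

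$$|t-\hat\theta_n|+\|\hat\nu_{t,n}-\hat\nu_n(u)\|.\tag{4.1}$$

To choose $u$ from the data we use a variant of the metric median of Nemirovsky and Yudin (1983). Put

$$\delta_n(u,u')=1\wedge\sqrt n\,\bigl\{|\tilde\theta_n(u)-\tilde\theta_n(u')|+\|\hat\nu_{\tilde\theta_n(u),n}-\hat\nu_{\tilde\theta_n(u'),n}\|\bigr\}.$$

For every sample, the set of $u\in[0,1)^k$ satisfying

$$\int\delta_n(u,u')\,du'\le\iint\delta_n(u'',u')\,du'\,du''\tag{4.2}$$

has positive Lebesgue measure. A Borel set in a product of standard Borel spaces admits a Borel selector on the set where its sections have positive measure [Kechris (1995), Corollary 18.7]. This applies here, because $\mathcal A^n$ is generated by a map into $\{0,1\}^{\mathbb N}$. So there is a statistic $u_n$ satisfying (4.2), and we set $\tilde\theta_n=\tilde\theta_n(u_n)$.

None of these constructions involves the model or its influence functions.

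THEOREM 4.1. *Let $\hat\theta_n$ be efficient at $(\theta_0,G)$; if $c=0$, then $\sqrt n$-consistency suffices. The following statements hold at this point.*

A. *If $\hat\nu_{\theta,n}$ is locally efficient, weakly or in norm, then $\hat\nu_n(0)$ is efficient in the same sense.*

B. *If $\hat\nu_{\theta,n}$ is locally efficient in measure, weakly or in norm, then $\hat\nu_n(U)$ is efficient in the same sense.*

C. *If $\hat\nu_{\theta,n}$ is locally efficient in measure in norm, then $\tilde\theta_n-\hat\theta_n=o_P(n^{-1/2})$ and $\hat\nu_{\tilde\theta_n,n}$ is efficient in norm.*

PROOF. Let $u=0$ in case A and $u=U$ in case B, and put $Y_n=\sqrt n(\hat\nu_n(u)-\nu)$. Theorem 2.1 gives

$$b^*Y_n=\mathbb G_n\psi_{b^*}+(b^*c)\hat h_n+o_P(1).\tag{4.3}$$

In view of (3.2), this is weak efficiency.

For tightness, note that on $\{\hat h_n\in B_{M-1}\}$ the element $Y_n$ is a convex combination of the $W_n(h)$, $h\in\Gamma_n\cap B_M$. There is a finite set $K$ such that all of these are within $\varepsilon$ of $K$, with probability at least $1-\varepsilon$ for large $n$. In case A this is immediate, and in case B it follows from (2.5). On that event $Y_n$ is within $\varepsilon$ of the convex hull of $K$, which is compact. This proves A and B.

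For C, fix $m$. Given the sample, $\hat h_n+U/m$ has a density bounded by $m^k$, and this density is supported in $B_M$ when $\hat h_n\in B_{M-1}$. Hence $W_n(\hat h_n+U/m)$ is tight, and (3.4) holds with $h_n=\hat h_n+U/m$. By (4.3) and (T),

$$\|W_n(\hat h_n+U/m)-Y_n-cU/m\|=o_P(1).$$

Thus, for $u=U$, the minimum of (4.1) multiplied by $\sqrt n$ is at most $C/m+o_P(1)$, with a constant $C$ not depending on $m$. As $m$ is arbitrary, this minimum is $o_P(n^{-1/2})$. So C holds with $\tilde\theta_n(U)$ in place of $\tilde\theta_n$.

Let $U'$ be an independent copy of $U$. The expansions just obtained do not involve the shift, so (T) yields $E\delta_n(U',U)\to0$. By (4.2), $E\delta_n(u_n,U)\le E\delta_n(U',U)$, and C follows. □

REMARK 4.1. Conditions (5.1) and (5.5) of KP together give (3.4) for all bounded sequences. Part A therefore yields weak efficiency under the hypotheses of their Theorem 5.1, with neither sample splitting nor their equicontinuity condition (5.16). Their range condition (4.15) and continuity condition (5.6) are not needed for this.

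We come to the main result, in which only (a) and (b) are assumed.

THEOREM 4.2. *Let $\hat\theta_n$ be efficient, and let $\hat\nu_{\theta,n}$ be weakly submodel efficient, at every point of $\Theta\times\mathcal G$.*

A. *For every $G$ and every $b^*\in\mathcal B_0^*$, the estimator $b^*\hat\nu_n(U)$ is efficient for $b^*\nu$ at $(\theta,G)$ for Lebesgue almost every $\theta$.*

B. *Suppose that the submodel efficiency holds in norm. Then for every $G$ and Lebesgue almost every $\theta$, the estimator $\tilde\theta_n$ is efficient at $(\theta,G)$, and both $\hat\nu_n(U)$ and $\hat\nu_{\tilde\theta_n,n}$ are efficient in norm there.*

PROOF. Fix $G$. Apply Theorem 2.2 to $b^*\hat\nu_{\theta,n}$, with the constant function $\kappa=b^*\tilde\nu(G)$. By (3.1) the slope is $b^*c$. So (3.4) holds for this $b^*$ and $h_n=V_M$ at almost every $\theta_0$, and Theorem 4.1.B proves A.

In B the set $\mathcal B_0^*$ is countable, so one null set serves all $b^*$. By Theorem 4.1 it remains to show that $W_n(V_M)$ is tight at almost every $\theta_0$. Let $K_1\subset K_2\subset\cdots$ be finite sets whose union is dense in $\mathcal B_G$, and put

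$$f_{m,n}(\theta)=E_{\theta,G}\bigl\{1\wedge\operatorname{dist}\bigl(\sqrt n(\hat\nu_{\theta,n}-\nu),K_m\bigr)\bigr\}.$$

Lemma 3.1 gives $\lim_m\lim_nf_{m,n}(\theta)=0$ for every $\theta$. By Lemma 2.2, for almost every $\theta_0$ and all $M$,

$$\lim_m\limsup_nEf_{m,n}(\theta_0+V_M/\sqrt n)=0.\tag{4.4}$$

Let $Q_n$ be the law of $(V_M,X_1,\ldots,X_n)$ when, given $V_M=h$, the sample is drawn from $P_{\theta_0+h/\sqrt n,G}$. Let $Q_n^0$ be its law when the sample is drawn from $P_{\theta_0,G}$. Then $Q_n^0$ is contiguous to $Q_n$. Indeed, suppose $Q_n(A_n)\to0$. Every subsequence has a further subsequence along which the conditional probability of $A_n$ given $V_M=h$ tends to $0$ for almost every $h$. Contiguity for fixed $h$ and dominated convergence then give $Q_n^0(A_n)\to0$.

Put $A_{m,n}=\{\operatorname{dist}(W_n(V_M),K_m)>\varepsilon\}$. By (4.4), $\lim_m\limsup_nQ_n(A_{m,n})=0$. The same holds for $Q_n^0$, since otherwise a diagonal sequence of these events would violate contiguity. This is the required tightness. □

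Our last positive result says that the conditions of Theorem 4.1 cannot be weakened.

THEOREM 4.3. *Assume* (3.3), *and let $\hat\theta_n$ be efficient at every point of a set $\mathcal S\subset\Theta\times\mathcal G$. The following statements are equivalent, with all properties understood in norm.*

(i) *Some estimator of $\nu$ is efficient at every point of $\mathcal S$.*

(ii) *Some submodel estimator is locally efficient at every point of $\mathcal S$.*

(iii) *Some submodel estimator is locally efficient in measure at every point of $\mathcal S$.*

PROOF. Assume (ii). By (T), $\|W_n(h)-W_n(0)-ch\|=o_P(1)$ for each $h$. By dominated convergence the same is true for $h=V_M$, which gives (iii). Theorem 4.1.C shows that (iii) implies (i).

Assume (i), with estimator $\hat\nu_n$. We shall construct an estimator $\hat c_n$ that is consistent in norm for $c$ on $\mathcal S$. Then

$$\hat\nu_{\theta,n}=\hat\nu_n-\hat c_n(\hat\theta_n-\theta)$$

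satisfies $W_n(h_n)=\sqrt n(\hat\nu_n-\nu)-c\hat h_n+ch_n+o_P(1)$ in norm, and (ii) follows from (3.2).

Let $N=\lfloor n^{1/3}\rfloor$. For large $n$, form $N$ groups of observations, each consisting of $k$ pairs of blocks of size $N$, with all blocks disjoint. For each pair, take $\sqrt N$ times the difference of the two block estimates of $\theta$, and likewise of $\nu$. Within a group these differences form the columns of a $k\times k$ matrix $\Xi_n$ and the entries of a row vector $\zeta_n\in\mathcal B^k$.

By (T), (3.2) and the orthogonality of $\psi_{b^*}$ and $\tilde l_1$, the pair $(\Xi_n,\zeta_n)$ converges weakly to $(\Xi,c\,\Xi+\eta)$. Here $\Xi$ is almost surely nonsingular, and $\eta$ is tight, centered Gaussian and independent of $\Xi$. Hence $\zeta_n\Xi_n^{-1}$, defined as $0$ for singular $\Xi_n$, converges weakly to $c+\eta\,\Xi^{-1}$.

Fix a component $l$. The $N$ groups supply i.i.d. elements $Y_1,\ldots,Y_N$ of $\mathcal B$ such that $Y_1-c_l$ converges weakly to a tight symmetric $Z$. The support of a centered Gaussian law contains $0$, so $p=P(\|Z\|<\varepsilon)>0$ for each $\varepsilon>0$. Let $\hat m_j$ be the lower sample median of $b_j^*Y_1,\ldots,b_j^*Y_N$. Define $\hat c_{n,l}$ as the first $Y_i$ that minimizes $\sup_j|b_j^*Y_i-\hat m_j|$.

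To prove consistency, choose a finite $K$ with $\limsup_n P(\operatorname{dist}(Y_1-c_l,K)>\varepsilon)<p/4$. Choose $J$ such that for each $j$ there is a $j'\le J$ with $\max_{b\in K}|b_j^*b-b_{j'}^*b|\le\varepsilon$. Then, for either sign,

$$\{\pm b_j^*(Y_i-c_l)\ge4\varepsilon\}\subset\{\pm b_{j'}^*(Y_i-c_l)\ge\varepsilon\}\cup\{\operatorname{dist}(Y_i-c_l,K)>\varepsilon\}.$$

By the symmetry of $Z$, the probability of the right-hand side has $\limsup$ at most $(1-p)/2+p/4<1/2$. Only $2J$ different events occur on the right. Chebyshev's inequality therefore gives $\sup_j|\hat m_j-b_j^*c_l|\le4\varepsilon$ with probability tending to one. Since $p>0$, some $Y_i$ is within $\varepsilon$ of $c_l$ with probability tending to one. On the intersection of these two events, $\|\hat c_{n,l}-c_l\|\le9\varepsilon$. □

REMARK 4.2. Klaassen and Susyanto (2015) recover the information matrix from block versions of an efficient estimator. Our construction of $\hat c_n$ borrows the idea of using blocks in this way. The medians provide consistency in norm without moment conditions.

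**5. Nonexistence of efficient estimators.** The null sets in Theorem 4.2 are not caused by our method. Call $\varphi$ a *gauge* if it is continuous and increasing on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi(r)/r\to\infty$ as $r\downarrow0$.

THEOREM 5.1. *Let $r_n>0$ tend to $0$, and let $\varphi$ be a gauge. There exist a model* (1.1) *and a real parameter $\nu$ with the following properties. Here $\Theta=(0,1)$, the set $\mathcal G$ is a separable Hilbert space, and all continuously differentiable paths are admitted.*

(i) *The pair $(\theta,G)$ is identifiable, and* (A1)–(A4) *hold with $I_*\ge1$ and with $\dot l_2^\top\dot l_2$ bounded below by the identity. The scores and the efficient influence functions, multiplied by the root density, are $L_2$-continuous in $\theta$.*

(ii) *Assumptions* (a) *and* (b) *hold at every point.*

(iii) *For any estimator $S_n$, randomized or not, let*

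$$\mathcal N_G=\Bigl\{\theta:\limsup_nP_{\theta,G}(|S_n-\tilde\nu(G)|>r_n)\ge\tfrac12\Bigr\}.$$

*Then almost every $\theta$ belongs to some $\mathcal N_G$, and some $\mathcal N_G$ has positive Hausdorff $\varphi$-measure.*

If $\sqrt n\,r_n\to\infty$, no estimator is $\sqrt n$-consistent throughout this model. For a gauge equal to $r\log(1/r)$ near $0$, every estimator fails, for some $G$, on a set of Hausdorff dimension one. By (i) and Lemma 2.1, the model satisfies KP's condition (d).

The idea is that two coordinates of the observation reveal $\nu$, except on a closed set of parameter values. On that set, $\nu$ can be read off from remote binary digits of $\theta$. This is easy when $\theta$ is given and arbitrarily hard when it is not.

PROOF. *The model.* Let $C$ be the middle-thirds Cantor set. Take $f\in C^\infty(\mathbb R)$ with $f'\ge0$ and $\{f'=0\}=C$. Then $f$ is strictly increasing, so

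$$a_i=\min_{0\le x\le1}\{f(x+2\cdot3^{-i})-f(x)\}>0 .$$

Choose $n_1<n_2<\cdots$ with $2r_{n_i}<a_i$, and put $N_i=n_i^3$. Choose integers $j_i\geq1$ such that

$$j_{i+1}\ge j_i+2,\qquad2^{j_i}\ge n_i,\qquad2^ir\le\varphi(r)\quad\text{for }r\le2^{-j_i}.\tag{5.1}$$

For $d\in\{0,1\}^{\mathbb N}$ write $\theta(d)=\sum_jd_j2^{-j}$, and let

$$D=\Bigl\{\Bigl(\theta(d),\,f\Bigl(\sum_i2\cdot3^{-i}d_{j_i}\Bigr)\Bigr):d\in\{0,1\}^{\mathbb N}\Bigr\}\subset\mathbb R^2 .$$

This set is compact, and for each $\theta\in(0,1)$ its section $D_\theta$ has one or two points. Let $\Delta\in C^\infty(\mathbb R^2)$ be nonnegative, with zero set $D$.

Write real sequences in blocks, as $w=(w_1,w_2,\ldots)$ with $w_i\in\mathbb R^{N_i}$. Put $q_i=i^2|w_i|^2$ and

$$\mathcal W=\{w:q_i\in\{0,1\}\text{ for all }i\}\subset\ell_2 .$$

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-\frac18,\frac18]$ and to $0$ off $[-\frac14,\frac14]$. Define

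$$v(w)=\sum_{i\ge1}2\cdot3^{-i}\chi(q_i-1)\prod_{l<i}\{\chi(iq_l)+\chi(i(q_l-1))\}\in[0,1].$$

This function is continuous on $\mathbb R^{\mathbb N}$ in the product topology. The gradient of the $i$th term is uniformly $O(i^33^{-i})$, so $v$ is continuously differentiable on $\ell_2$. We need two further properties.

- On $\mathcal W$ we have $v=\sum_i2\cdot3^{-i}q_i\in C$ and $\nabla v=0$, since each term is constant near every point of $\mathcal W$.
- Every $w\notin\mathcal W$ has a product neighborhood on which all but finitely many terms vanish. On it, $v$ is a smooth function of finitely many coordinates.

Now let $G=(\beta,w)\in\mathbb R\times\ell_2$ and $\tilde\nu(G)=\beta+f(v(w))$. The observation $X=(X^\theta,X^\beta,X^w,X^y)$ has independent normal coordinates with unit variance and mean vector

$$m=\bigl(\theta,\ \beta,\ w,\ y(\theta,v(w))\bigr),\qquad y(\theta,v)=\Delta(\theta,f(v))\,(\cos v,\sin v).\tag{5.2}$$

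*Proof of* (i). The map $m$ is injective and continuously differentiable into $\ell_2$. With $\epsilon=X-m$, a path along which $m$ has derivative $\dot m$ has score $\langle\dot m,\epsilon\rangle$. The first three components of (5.2) give the lower bounds on $I_*$ and $\dot l_2^\top\dot l_2$. Consequently, every score and every efficient influence function has the form $\langle g(\theta),\epsilon\rangle$, with $g$ continuous into $\ell_2$. This proves (i).

*Proof of* (ii). Bars denote sample means, and $(R,A)$ are the polar coordinates of $\bar X^y$, with $A\in(-\pi,\pi]$. We distinguish three cases:

1. $w\notin\mathcal W$;
2. $w\in\mathcal W$ and $y\ne0$;
3. $w\in\mathcal W$ and $y=0$.

These cases can be told apart consistently. Put

$$\rho(w)=\sum_i2^{-i}\{1\wedge\operatorname{dist}(|w_i|,\{0,1/i\})\},\qquad\tau_n=\sum_i2^{-i}\bigl(1\wedge\sqrt{N_i/n}\bigr)\to0 .$$

In case 1, $\rho(\bar X^w)$ converges in probability to $\rho(w)>0$. In the other cases, $E\rho(\bar X^w)\le\tau_n$. So we decide for case 1 if $\rho(\bar X^w)>\sqrt{\tau_n}$. Otherwise we decide for case 2 if $R>n^{-1/4}$, and for case 3 if not. It now suffices to give efficient estimators in each case.

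In case 1 the model is, locally, the product of a smooth finite-dimensional normal model of full rank and an independent factor that involves only the remaining coordinates of $w$. The parameters $\theta$ and $\nu$ depend on the first factor only. One Gauss–Newton (scoring) step from $(\bar X^\theta,\bar X^\beta,\bar X^w)$ is therefore efficient for $\theta$. The same step with $\theta$ held at its given value, inserted in $\tilde\nu$, is submodel efficient. These steps change $\bar X^w$ only in the direction $\nabla v(\bar X^w)$, so the relevant finite set of coordinates need not be known.

In cases 2 and 3 we have $\nabla v=0$. Let $\Delta_1$ be the partial derivative of $\Delta$ in its first argument, and let $\epsilon^r$ be the component of $\epsilon^y$ along $(\cos v,\sin v)$. The efficient influence functions for $\nu$ given $\theta$, and for $\theta$, are

$$\psi=\epsilon^\beta,\qquad\tilde l_1=(\epsilon^\theta+\Delta_1\epsilon^r)/(1+\Delta_1^2).$$

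In case 2, $A=v+O_P(n^{-1/2})$ and $f'(v)=0$, whence $f(A)=f(v)+o_P(n^{-1/2})$. Also $R=\Delta+\bar\epsilon^r+o_P(n^{-1/2})$. Hence $\bar X^\beta+f(A)$ is submodel efficient. Furthermore,

$$\bar X^\theta+\frac{\Delta_1}{1+\Delta_1^2}(R-\Delta),$$

with $\Delta$ and $\Delta_1$ evaluated at $(\bar X^\theta,f(A))$, has influence function $\tilde l_1$.

In case 3, $\Delta$ is at a minimum, so $\Delta_1=0$ and $\bar X^\theta$ is efficient. Moreover, $f(v(w))\in D_\theta$. The point of $D_\theta$ nearest to the consistent estimator $f(v(\bar X^w))$ equals $f(v(w))$ with probability tending to one. Adding $\bar X^\beta$ gives a submodel efficient estimator. It is jointly measurable, because $\min D_\theta$ and $\max D_\theta$ are semicontinuous in $\theta$.

*Proof of* (iii). Let $\pi$ be the probability under which the digits $d_j$ and the vectors $\sigma_i\in\{-1,1\}^{N_i}$ are independent and uniform. With $(d,\sigma)$ associate the parameter point

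$$\theta=\theta(d),\qquad\beta=0,\qquad w_i=d_{j_i}\sigma_i/(i\sqrt{N_i}).$$

At all these points $y=0$. Let $p_i(d,\sigma)$ be the probability, at this point, that $|S_{n_i}-\nu|>r_{n_i}$.

Fix all variables except $d_{j_i}$ and $\sigma_i$. Let $Q_0$ and $Q_1$ be the laws of $n_i$ observations for $d_{j_i}=0$ and $d_{j_i}=1$, averaged over $\sigma_i$. They differ by a shift of $2^{-j_i}$ in $X^\theta$, and in the $i$th block of $X^w$. For that block the $\chi^2$-divergence is

$$\cosh^{N_i}\bigl(n_i/(i^2N_i)\bigr)-1\le e^{1/n_i}-1 .$$

By (5.1), the total variation distance between $Q_0$ and $Q_1$ is thus at most $n_i^{-1/2}+(e^{1/n_i}-1)^{1/2}$, which tends to $0$. The two values of $\nu$ differ by at least $a_i>2r_{n_i}$. Hence the average of $p_i$ over $(d_{j_i},\sigma_i)$ is at least $\frac12-o(1)$, uniformly in the other variables.

Fatou's lemma now gives $\int_E\limsup_ip_i\,d\pi\ge\pi(E)/2$ for every set $E$ that depends on finitely many variables. It follows that $\limsup_ip_i\ge\frac12$ holds $\pi$-almost surely. Since $\theta(d)$ is uniformly distributed, this proves the first assertion.

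By Fubini's theorem we can fix $\sigma$ and all the digits $d_{j_i}$, and thereby $G$, so that the conditional law $\lambda$ of $\theta(d)$ is concentrated on $\mathcal N_G$. This law has no atoms. For $j_i\le l<j_{i+1}$, it gives every dyadic interval of length $2^{-l}$ mass at most $2^{i-l}\le\varphi(2^{-l})$. Hence $\lambda(I)\le3\varphi(|I|)$ for all short intervals $I$, and $\mathcal N_G$ has Hausdorff $\varphi$-measure at least $1/3$. □

REMARK 5.1. Three classical devices enter the construction. Functions that are nonconstant on a set of critical points are associated with Whitney (1935). Hiding a quadratic functional behind many random signs is the method of Ritov and Bickel (1990). Null sets defined by binary digits that together fill an interval occur in Katok's example, as described by Milnor (1997).

**6. Examples.** Our first example is a large class of models without exceptional points. The second shows that (d), like (c), cannot simply be deleted from KP's theorem.

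EXAMPLE 6.1 (Arbitrary estimators based on residuals). Consider the parametrized linkage models of KP, in which $t_\theta(X)$ has distribution $G$ under $P_{\theta,G}$. Let $t_\theta(x)$ be real, measurable in $x$ and continuous in $\theta$, and assume (A1)–(A4). For an arbitrary measurable $T_n$, put

$$\hat\nu_{\theta,n}=T_n(t_\theta(X_1),\ldots,t_\theta(X_n)).$$

Suppose that this is submodel efficient in norm at $(\theta_0,G)$, with influence functions $\phi_j\circ t_{\theta_0}$, where $\phi_j\in L_2^0(G)$.

The law of the $t_\theta(X_i)$ under $P_{\theta,G}$ does not depend on $\theta$. So tightness and the expansions in $\phi_j\circ t_{\theta_n}$ hold under $P_{\theta_n,G}$ for $\theta_n=\theta_0+O(n^{-1/2})$, and by contiguity they hold under $P_{\theta_0,G}$.

The map $\theta\mapsto(\phi\circ t_\theta)s(\theta)$ is continuous into $L_2(\mu)$ when $\phi$ is bounded and continuous. Since $\|(\phi\circ t_\theta)s(\theta)\|_\mu=\|\phi\|_{L_2(G)}$, this extends to all $\phi\in L_2(G)$. Lemma 2.1 now gives local efficiency in norm.

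By Theorem 4.1.A, the nonrandomized estimator $\hat\nu_n(0)$ is efficient in norm at $(\theta_0,G)$ whenever $\hat\theta_n$ is efficient there. No continuity of $T_n$ is required, so $T_n$ may involve data-driven bandwidths, model selection or preliminary tests.

EXAMPLE 6.2 (A discontinuous influence function). Let $\theta\in\mathbb R$ and $G=(\nu,\gamma)\in\mathbb R^2$, and let

$$X=(\theta,\ \nu+\gamma\theta,\ \gamma\theta^2)+\epsilon,$$

with $\epsilon$ standard normal in $\mathbb R^3$. Denote coordinates by superscripts. The efficient score for $\theta$ is $\epsilon^{(1)}$ at every point, so $\bar X^{(1)}$ is efficient. Put

$$\hat\nu_{\theta,n}=\bar X^{(2)}-\bar X^{(3)}/\theta\quad(\theta\ne0),\qquad\hat\nu_{0,n}=\bar X^{(2)}.$$

This estimator is exactly linear in the efficient influence function of each submodel, so (a), (b) and (c) hold.

At $\theta=0$, however, the efficient influence function (3.2) is $\epsilon^{(2)}-\gamma\epsilon^{(1)}$, while the law of $X$ does not depend on $\gamma$. No estimator can therefore be efficient at $\theta=0$ for two different values of $\gamma$ and the same $\nu$. In agreement with Theorem 4.2, the exceptional set $\{0\}$ is a null set.
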